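\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Holomorphic foliations with infinite hyperbolic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Brody hyperbolic foliations with infinite hyperbolic entropy on projective threefolds. On $\Pp^n$, $n\geq 4$, we construct such foliations with finitely many singular points, only one of which is degenerate.
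\end{abstract}

Keywords: holomorphic foliations, entropy.

Classification: 37F75, 32S65, 37B40.

\section*{Introduction}

Let $M$ be a compact Hermitian manifold and $\F$ a holomorphic foliation by curves on $M$, with singular set $E$ of codimension at least $2$. One says that $\F$ is \emph{Brody hyperbolic} if every $p\in M\setminus E$ admits a universal covering $\phi_p$ of its leaf by the unit disc $\D$, with $\phi_p(0)=p$ and $\|\phi_p'(0)\|$ bounded independently of $p$. The maps $\phi_p$ are then uniformly Lipschitz for the Poincar\'e metric. We normalize this metric to have curvature $-1$, and we write $d$ for its distance and $B(\xi,R)$ for its balls. Put
$$\dist_R(p,p')=\inf_{\vartheta\in\R}\ \sup_{\xi\in B(0,R)}\dist\big(\phi_p(\xi),\phi_{p'}(e^{i\vartheta}\xi)\big),$$
and let $N(R,\epsilon)$ be the largest number of points whose mutual distances $\dist_R$ are at least $\epsilon$. The \emph{hyperbolic entropy} of $\F$ is
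$$h(\F)=\sup_{\epsilon>0}\ \limsup_{R\to\infty}\frac1R\log N(R,\epsilon).$$

Dinh, Nguy\^en and Sibony introduced this invariant and proved that it is finite when there is no singularity (see \cite{DNS1}). They also proved that it is finite on surfaces when the singularities are linearizable, and conjectured the same statement in every dimension (see \cite{DNS2}). Bacher extended their theorem on surfaces to non-degenerate singularities, that is, to those with invertible linear part (see \cite{B}). We refer to \cite{N} for a survey.

These works leave open whether the entropy of a Brody hyperbolic foliation is always finite, and whether it is finite when the singularities are isolated. We answer both questions in the negative. For the first one, dimension three is enough.

\begin{theorem}\label{th1}
Every Kobayashi hyperbolic projective manifold of dimension at least $3$ carries a Brody hyperbolic foliation with $h(\F)=+\infty$. More precisely, there are $\epsilon,c>0$ such that $\log N(R,\epsilon)\geq cR^{3/2}$ for all large $R$.
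\end{theorem}

This applies for instance to a product of three curves of genus $2$. The singular set of these foliations has positive dimension. The second theorem shows that a single degenerate point can have the same effect.

\begin{theorem}\label{th2}
For every $n\geq4$ and every $k\geq 3$, there is a Brody hyperbolic foliation of degree $2k+1$ on $\Pp^n$ such that:
\begin{enumerate}
\item the singular set is finite, and all its points but one are non-degenerate;
\item $h(\F)=+\infty$. More precisely, there are $\epsilon,c>0$ such that $\log N(R,\epsilon)\geq R^{c\log R}$ for all large $R$.
\end{enumerate}
\end{theorem}

These examples do not contradict the conjecture of \cite{DNS2}. They show that its hypothesis on the singularities cannot be dropped, even at one point. We do not decide the case of isolated singularities in dimension three.

Both proofs rest on the same mechanism. Near the singular set, a leaf solves an equation with a very large parameter. Along certain short loops, the monodromy of this equation is trivial exactly when some rational number is an integer. A divisibility argument lets us choose freely for which loops this happens, and the choice changes the shape of the leaf. For Theorem \ref{th1} this change is seen directly. For Theorem \ref{th2} it takes place in a tiny ball around the singular point, and we detect it through the time that the leaves need to escape from that point.

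Two classical ideas are used. The estimates along descending paths come from the theory of the Stokes phenomenon (see \cite{W}). The proof of hyperbolicity on $\Pp^n$ by a metric of negative curvature follows the method of Glutsyuk \cite{G} and Lins Neto \cite{LN}.

\section{An example in dimension three}

Put $u=e^{i\pi z/10}$, where $z$ belongs to the cylinder $\C/20\Z$. We mark the points $z_j=10+j$ for $1\leq j\leq4$ and $z_\pm=5\pm i\pi$, and call $u_j,u_\pm$ the corresponding values of $u$. For $\alpha\in\R^4$ close to $0$, let
$$\Phi=c_\alpha\prod_{j=1}^4(u-u_j)^{i\alpha_j},\qquad \beta=\frac{d}{dz}\log\frac{u-u_+}{u-u_-}.$$
Here we fix branches of $\log(u-u_j)$ on the strip $\{-2<\Re z<21/2\}$, and choose $c_\alpha$ so that $\int_{z_-}^{z_+}\Phi\,dz=2\pi i$. Thus $\Phi\to1$ along any fixed path when $\alpha\to0$. The system
\begin{equation}\label{sys3}
\frac{dx}{dz}=-\frac{\Phi'}{\Phi}\,x,\qquad \frac{dy}{dz}=-\frac yx+\beta
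\end{equation}
is given by a rational vector field in $(u,x,y)$. For $t>0$, let $(x_t,y_t)$ be the solution with $x_t=1/(t\Phi)$ and $y_t(-1)=0$, continued to $z=0$ along $[-1,0]$.

We fix six polygonal paths in $\{|\Im z|\leq4\}$ which avoid the marked points and are graphs over the real axis. For $1\leq j\leq4$, the path $\gamma_j$ goes from $0$ to $20$, passing below $z_j$ and above the other three points $z_l$. It is a loop of the cylinder, along which $\Phi$ is multiplied by
$$q_j=e^{-2\pi\alpha_j}>0.$$
The paths $\gamma_+$ and $\gamma_-$ go from $0$ to $10$, the first above $z_+$ and the second below $z_-$.

Fix a small $\eta>0$. The \emph{discs along} a path are the closed discs of radius $\eta$ centered at its points. On them we use the branches obtained by continuation along the path. We let $\alpha$ vary in a small open ball $\mathcal A$ centered at $0$.

\begin{lemma}\label{descent}
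If $\eta$ and $\mathcal A$ are small enough, the following holds. Let $\alpha\in\mathcal A$, and let $\Gamma$ be a product of loops $\gamma_1,\dots,\gamma_4$, without inverses, followed by $\gamma_+$ or $\gamma_-$. Then $(x_t,y_t)\to0$ as $t\to+\infty$, uniformly on the discs along $\Gamma$.
\end{lemma}

\begin{proof}
This is clear for $x_t$. To reach a point of one of these discs from $-1$, follow $[-1,0]$ and $\Gamma$ to the center of the disc, and add a linear correction over the last unit interval of $\Re z$. On the resulting path $\beta$ is bounded and $\Re dz\geq c_0|dz|$, where $c_0>0$ depends only on the six paths. Since the $q_j$ are positive, $\arg\Phi$ is small on it, uniformly in $\Gamma$. Hence $\Re(\Phi\,dz)\geq c|dz|$ with $c=c(\alpha,\Gamma)>0$, and
$$d|y_t|\leq(-ct|y_t|+C)\,|dz|.$$
This gives $|y_t|\leq C/(ct)$.
\end{proof}

For $a\in Q_m=\{1,\dots,m\}^3$, put
$$\Gamma_a=\gamma_1^{a_1}\gamma_2^{a_2}\gamma_3^{a_3}\gamma_4^{|a|^2},\qquad
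\Lambda_a=\Gamma_a\gamma_+\gamma_-^{-1},\qquad \chi_a=q_1^{a_1}q_2^{a_2}q_3^{a_3}q_4^{|a|^2}.$$
Paths are read from left to right, and $|a|$ is the Euclidean norm. Let $\mathcal O_m$ be the set of $\alpha\in\mathcal A$ with the following property. For every $J\subset Q_m$ there is $t>0$ such that $|x_t(0)|,|y_t(0)|<1$ and:
\begin{enumerate}
\item if $a\in J$, then $|x_t|,|y_t|<1$ on the discs along $\Lambda_a$;
\item if $a\notin J$, then $|y_t|>2$ on the last disc along $\Lambda_a$.
\end{enumerate}

\begin{proposition}\label{baire}
The set $\mathcal O_m$ is open and dense in $\mathcal A$.
\end{proposition}

\begin{proof}
Openness follows from the continuous dependence of the solutions on $\alpha$.

Choose distinct primes $p_a$ for $a\in Q_m$, and let $v_a$ be the $p_a$-adic valuation. Positive rationals with prescribed valuations at finitely many primes are dense in $\R_+$. So it is enough to show that $\alpha\in\mathcal O_m$ when the $q_j$ are rational and, for all $a$,
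$$v_a(q_j)=-2a_j\quad(j\leq3),\qquad v_a(q_4)=1.$$
In this case $v_a(\chi_b)=|b-a|^2-|a|^2$. Given $J$, take
$$t=K\prod_{a\in Q_m}p_a^{|a|^2}\prod_{a\notin J}p_a^{-1},$$
where $K$ is a large integer, prime to all $p_a$, which clears the other primes from the denominators of the $\chi_b$. Then $t\chi_a$ is an integer if $a\in J$, and has denominator $p_a$ otherwise.

After continuation along $\Gamma_a$ we have $(e^Ay_t)'=e^A\beta$, where $A=t\chi_a\int\Phi\,dz$ and $\Phi$ is the initial branch. The loop $\gamma_+\gamma_-^{-1}$ turns clockwise around $z_\pm$, where $\beta$ has residues $\pm1$. So it adds to $y_t$ the function
$$-2\pi i\,(e^{2\pi it\chi_a}-1)\,e^{A(z_-)-A(z)}.$$
If $a\in J$, this is zero. The branches met along $\Lambda_a$ are then those met along $\Gamma_a\gamma_+$ and $\Gamma_a\gamma_-$, and Lemma \ref{descent} gives the first property for $K$ large. If $a\notin J$, the modulus of this function is at least $e^{4t\chi_a}/p_a$ for $|z|\leq\eta$. Together with Lemma \ref{descent}, this gives the second property for $K$ large.
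\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Baire's theorem, there is an $\alpha$ which belongs to all the $\mathcal O_m$. Choose rational functions $u,x,y,w_4,\dots,w_n$ on $M$ which are local coordinates centered at some point. After rescaling, they identify an open set of $M$ with the polydisc of radius $10$. The system \eqref{sys3}, completed by $dw_j=0$, is a rational vector field on $M$, and so defines a foliation $\F$. As $M$ is compact and Kobayashi hyperbolic, holomorphic maps $\D\to M$ have uniformly bounded derivative at $0$. Hence $\F$ is Brody hyperbolic.

For $J\subset Q_m$, let $p_J$ be the point with coordinates $(1,x_t(0),y_t(0),0)$, where $t$ is associated with $J$. Let $J\neq J'$, and say $a\in J\setminus J'$. The leaf of $p_J$ contains the graph of the solution over each disc along $\Lambda_a$. By the Schwarz lemma, the graph over $\Lambda_a$ has Poincar\'e length less than $R=Cm^2$. It is thus the image by $\phi_{p_J}$ of a path in $B(0,R)$ starting at $0$.

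Suppose that $\dist_R(p_J,p_{J'})<\epsilon$, where $\epsilon$ is small and independent of $m$. After a rotation, $\phi_{p_{J'}}$ sends the same path to a path of the leaf of $p_{J'}$ which stays in the polydisc, on which $|y|<2$, and whose coordinate $z$ starts at $0$ and stays $\eta$-close to $\Lambda_a$. By uniqueness in \eqref{sys3}, this path is the graph of the solution associated with $J'$. This contradicts the second property.

We obtain $N(Cm^2,\epsilon)\geq2^{m^3}$ for all $m$, which proves the theorem.
\end{proof}

\section{A model singularity and its monodromy}

We turn to isolated singularities. Fix $k\geq3$ and $n\geq4$, and write $q=(3+4i)/5=e^{2\pi i\theta}$ with $0<\theta<1/4$. For $x\in\C^2$, put
$$P_0=\prod_{j=1}^k\Big(x_1+\frac{x_2}j\Big),\qquad P=x_1x_2(x_1-x_2)P_0,\qquad F=\frac{x_1^{1-\theta}x_2^{\theta}P_0}{x_1-x_2},$$
$$V=\frac{P}{kF}\,(-\partial_2F,\ \partial_1F).$$
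The vector field $V$ is polynomial and homogeneous of degree $k+2$. It has $F$ as a first integral and satisfies $x_1V_2-x_2V_1=P$. On the line defined by a linear factor $\lambda$ of $P$, it equals $P/\lambda$ times a non-zero vector tangent to that line. So $V$ vanishes only at $0$.

Let $T(x)$ be the square matrix of size $n-2$ whose only non-zero entries are
$$T_{22}=x_1-x_2,\qquad T_{21}=\frac{P}{x_1(x_1+x_2)}.$$
We consider germs of holomorphic vector fields at $0\in\C^2\times\C^{n-2}$ of the form
\begin{equation}\label{model}
\dot x=V(x)+g(x,y)\,x,\qquad \dot y=b(x)\,y+T(x)\,y+Q(x,y),
\end{equation}
where $g$ and $b$ are scalar, $b=O(\|x\|^{k+1})$, and $g,Q=O(\|y\|^2)$.

\begin{theorem}\label{local}
Let $\F$ be a Brody hyperbolic foliation of a compact complex manifold. Assume that near one singular point it is generated by a field of the form \eqref{model}. Then there are $\epsilon,c>0$ such that $\log N(R,\epsilon)\geq R^{c\log R}$ for all large $R$.
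\end{theorem}

The proof takes this section and the next two. We use the maximum norm for $x$ and the Euclidean norm for $y$, and put $\U(s)=\{\|x\|<s,\ \|y\|<s\}$. We fix $\rho<1/2$ such that \eqref{model} holds near the closure of $\U(2\rho)$. From now on $C$ and $c$ denote positive constants which depend only on $\F$ and on this chart.

\subsection{The linearized equation}

We use $u=x_2/x_1$ as a parameter on the leaves. The time $t$ of \eqref{model} satisfies $dt=x_1^2\,du/P(x)$. Let
$$S=\Pp^1\setminus\{0,1,\infty,-1,\dots,-k\},$$
let $\widetilde S$ be its universal cover with the Poincar\'e metric $|d\zeta|_P$, and fix $o\in\widetilde S$ above $u=1/2$. The branch of $u^\theta$ is positive at $o$. Each lift of a puncture has a \emph{cusp coordinate} $\zeta$, which identifies $\widetilde S$ with the upper half-plane. When the \emph{height} $\Im\zeta$ is large, $e^{i\zeta}$ is a local coordinate at the puncture.

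For real $\tau\geq 1$, a leaf contained in $\{y=0\}$ is given by
$$x=\tau^{-1/k}Z(\zeta),\qquad Z=(Z_1,uZ_1),\qquad Z_1^k=\frac{1-u}{u^\theta P_0(1,u)}.$$
Put
$$\omega=\frac{u^{\theta-1}du}{1-u},\qquad \kappa=\frac{(1+|u|)^{k+1}|du|}{|P(1,u)|}.$$
Along this leaf, as long as it stays in the chart, we have
\begin{equation}\label{forms}
T_{22}\,dt=\tau\omega,\quad T_{21}\,dt=\frac{du}{1+u},\quad |dt|\leq\frac{C\kappa}{\|x\|^{k+1}},\quad |b\,dt|\leq C\kappa.
\end{equation}
The metric $\kappa$ has a logarithmic pole at each puncture. So it dominates, up to a constant, $\omega$, $du/(1+u)$, and $d\log\lambda(Z)$ for each linear factor $\lambda$ of $P$. In a cusp, $\kappa/|d\zeta|_P$ is comparable to the height. Therefore
\begin{equation}\label{growth}
\kappa\leq Ce^{d(o,\zeta)}|d\zeta|_P,\qquad \big|\log|\lambda(Z(\zeta))|\big|\leq Ce^{d(o,\zeta)}.
\end{equation}

Since $\theta$ is real, $\|Z\|$ is a function on $S$. It is bounded near $u=1$, and in the other cusps $\log\|Z\|$ is at most $C$ times the height. A point $\zeta$ at a large height $s$ in a cusp above $u=1$ projects to distance $\log s+O(1)$ from a fixed compact part of $S$. Hence
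\begin{equation}\label{growth2}
\log\|Z(\zeta')\|\leq C+Ce^{d(\zeta,\zeta')}/s\qquad\text{for all }\zeta'\in\widetilde S.
\end{equation}
This also holds for $\zeta=o$ and $s=1$.

Let $A=\int_o^\zeta\omega$ and
$$z=e^{\tau A}\int_1^\zeta e^{-\tau A}\frac{du}{1+u},$$
where the integral begins with the real segment from $1$ to $1/2$. On this segment $A\geq0$, so $|z(o)|\leq1$. By \eqref{forms}, the linear equation $dy=(b+T)y\,dt$ has, for every $\delta$, the solution
\begin{equation}\label{y0}
y^0=\delta\exp\Big(\int_o^\zeta b\,dt\Big)\,(1,z,0,\dots,0).
\end{equation}

Consider the cusp reached from $o$ along $[1/2,1)$. There $A+\log(1-u)$ is holomorphic at $u=1$. Integrating radially from $1$, we see that $|z|\leq e^{C\tau}$ in this cusp. The next lemma describes $z$ in other cusps above $u=1$.

\begin{lemma}\label{monodromy}
Let $f$ be a Laurent polynomial which is a sum of $m$ monomials $\pm X^j$ with $|j|\leq D$, where $D\geq 2$. There is a loop $\Gamma$ of $S$ based at $1/2$, of length at most $Cm\log D$, along which $u^\theta$ and $A$ are unchanged and $z$ becomes
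$$z+(e^{2\pi i\tau f(q)}-1)\,\beta e^{\tau A},$$
where the constant $\beta$ satisfies $|\beta|\geq e^{-C\tau}$.
\end{lemma}

\begin{proof}
Let $\sigma_0,\sigma_1,\sigma_{-1}$ be fixed positive simple loops around $0,1,-1$, the first two following the real axis. The class $\sigma_0^j$ contains a loop of length at most $2\log(1+|j|)+C$, which makes its turns at height $|j|$ in the cusp. The loop $\sigma_0^j\sigma_1^{\pm1}\sigma_0^{-j}$ preserves $u^\theta$ and adds $\mp2\pi iq^j$ to $A$. A product $\gamma$ of $m$ such loops therefore multiplies $e^{-\tau A}$ by $\mu=e^{2\pi i\tau f(q)}$.

The loop $\sigma_{-1}$ preserves $u^\theta$ and $A$, and adds $\beta=2\pi ie^{-\tau A(-1)}$ to the integral which defines $z$. Take $\Gamma=\gamma\sigma_{-1}\gamma^{-1}\sigma_{-1}^{-1}$. The contributions of $\gamma$ and $\gamma^{-1}$ to the integral cancel, and the other two are $\mu\beta$ and $-\beta$.
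\end{proof}

\subsection{Prescribing the resonances}

Let $r\geq4$ be an even integer, $m=2^r$, and $D=p_1\cdots p_m$ the product of the first $m$ primes. For each subset $I\subset\{1,\dots,m\}$ with $r$ elements, put
$$f_I(X)=\prod_{j\in I}\big(X^{D/p_j}-X^{-D/p_j}\big).$$
This is a sum of $m$ monomials $\pm X^j$ with $|j|\leq rD$.

\begin{lemma}\label{arith}
Let $W\geq rD$ be an integer and $\J$ any family of such subsets. There is $\tau_\J\in[5^{W/2},5^W]$ such that $\mu_I=e^{2\pi i\tau_\J f_I(q)}$ satisfies
$$\mu_I=1\ \text{ if } I\notin\J,\qquad |\mu_I-1|\geq1/\tau_\J\ \text{ if } I\in\J.$$
\end{lemma}

\begin{proof}
We use the theorem of Bilu, Hanrot and Voutier \cite{BHV}. Suppose that $a+a'$ and $aa'$ are non-zero coprime integers and that $a/a'$ is not a root of unity, and put $v_j=(a^j-a'^j)/(a-a')$. Then for $j>30$, the integer $v_j$ has a prime divisor which does not divide $(a-a')^2v_1\cdots v_{j-1}$.

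Take $a=3+4i$ and $a'=3-4i$. Let $\wp_I$ be such a prime for the index $d_I=\prod_{j\in I}p_j\geq210$. It is odd, and it differs from $5$ because $v_j\equiv1 \bmod 5$. The element $a/a'$ has order $d_I$ in $(\Z[i]/\wp_I)^\times$, so $\wp_I$ divides $v_j$ if and only if $d_I$ divides $j$. In particular the $\wp_I$ are distinct, and their product is at most $|v_D|\leq5^D$. Now
$$f_I(q)=(8i)^r\prod_{j\in I}5^{-D/p_j}v_{D/p_j},$$
so $5^Wf_I(q)$ is an integer. It is divisible by $\wp_{I'}$ if and only if some $j\in I$ lies outside $I'$, that is, if and only if $I'\neq I$.

Put $\tau_\J=5^W/\prod_{I\in\J}\wp_I$. Then $\tau_\J f_I(q)$ is an integer when $I\notin\J$. When $I\in\J$ it has denominator $\wp_I$, and $|\mu_I-1|\geq4/\wp_I\geq1/\tau_\J$.
\end{proof}

We now fix the parameters, for $r$ large:
$$H=\lceil e^{10m^3}\rceil,\qquad \ell=\tfrac1{10}\log H,\qquad W=H^{20},\qquad L=\log W=200\ell.$$
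Since $\log D\leq Cm\log m$, we have $W\geq rD$, and the loops $\Gamma_I$ given by Lemma \ref{monodromy} for the $f_I$ have length at most $\ell$. For a family $\J$ we take
$$\tau=\tau_\J,\qquad \delta=e^{-\tau H},\qquad p_\J=\big(\tau^{-1/k}Z(o),\,y^0(o)\big).$$
Note that $\log\tau$ is comparable to $W$. So any fixed positive power of $\tau$ dominates any fixed power of $W$.

The \emph{cusp of $I$} is the one reached from $o$ by following $\Gamma_I$ and then $[1/2,1)$. We choose its coordinate $\zeta$ so that the end of the lift of $\Gamma_I$ has a coordinate independent of $I$ and $r$. Then $d(o,i)\leq\ell+C$. For $\Im\zeta\geq C$ we have $\kappa\leq C|d\zeta|$, $\|Z\|\leq C$ and
\begin{equation}\label{cusp}
\begin{gathered}
\omega=-i\big(1+O(e^{-\Im\zeta})\big)d\zeta,\qquad \Re A=\Im\zeta+O(1),\\
z=(\mu_I-1)\beta e^{\tau A}+O(e^{C\tau}).
\end{gathered}
\end{equation}

\section{The leaves near the singular point}

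\subsection{Continuation of the solutions}

We write the leaf of $p_\J$ as
$$\Psi_\J(\zeta)=\big(e^{w(\zeta)}\tau^{-1/k}Z(\zeta),\ y(\zeta)\big),\qquad Y=(w,y),$$
and we compare $Y$ with $Y^0=(0,y^0)$. By the homogeneity of $V$, we have $dw=g\,dt$. Let $e_2$ be the unit vector of the coordinate $y_2$. Suppose that
\begin{equation}\label{region}
d(o,\zeta)\leq10L,\qquad \tau^{-1/k}\|Z(\zeta)\|\leq\rho,
\end{equation}
and that $\|Y\|\leq\rho$. By \eqref{forms} and \eqref{growth}, we have $|dt|\leq e^{CW^{10}}\kappa$. So \eqref{model} takes the form
\begin{equation}\label{ode}
dY=\tau\omega\,y_2e_2+\mathcal L(Y)+\mathcal N(Y),
\end{equation}
where $\mathcal L$ is linear and
$$\|\mathcal L(Y)\|\leq C\kappa\|Y\|,\qquad \|\mathcal N(Y)\|\leq e^{\tau^{1/3}}\kappa\|Y\|^2.$$
The function $Y^0$ solves the same equation without $\mathcal N$, and $Y(o)=Y^0(o)$.

A path $\gamma$ starting at $o$ is \emph{admissible} if its length is at most $W$ and its points satisfy \eqref{region}. Then $\int_\gamma\kappa\leq CW^{11}\leq\tau^{1/3}$. We put
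$$\cost(\gamma)=\int_\gamma\max(\Re\omega,0).$$

\begin{lemma}\label{gronwall}
Let $\gamma$ be admissible. Assume that $\cost(\gamma)\leq1.9H$ and that $\|y^0\|\leq e^{-0.99\tau H}$ along $\gamma$. Both assumptions hold if $\cost(\gamma)\leq H/200$. Then $Y$ can be continued along $\gamma$, and
$$\|Y-Y^0\|\leq e^{\tau(\cost(\gamma)-1.97H)},\qquad \|Y\|\leq e^{-\tau}.$$
\end{lemma}

\begin{proof}
The first term of \eqref{ode} increases the logarithm of the norm by at most $\tau\max(\Re\omega,0)$. So $\|y^0\|\leq2\delta\exp(\tau\cost(\gamma)+C\tau^{1/3})$, which settles the case $\cost(\gamma)\leq H/200$ of the assumptions.

Let $\varepsilon=\|Y-Y^0\|$. As long as $\varepsilon\leq e^{-\sqrt\tau}$, we have $\|\mathcal N(Y)\|\leq\kappa(\varepsilon+e^{-1.975\tau H})$, and hence
$$d\varepsilon\leq\big(\tau\max(\Re\omega,0)+C\kappa\big)\varepsilon+e^{-1.975\tau H}\kappa.$$
Gronwall's lemma gives the stated bound. This bound is at most $e^{-0.07\tau H}$, so $\varepsilon$ never reaches $e^{-\sqrt\tau}$.
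\end{proof}

By \eqref{growth}, a geodesic of length $s$ starting at $o$ has cost at most $Ce^s$. Hence $\Psi_\J$ is defined on the ball
$$\Delta=B(o,9\ell),$$
and $\|Y\|\leq e^{-\tau}$ there.

Fix $I$ and use the coordinate of its cusp. A \emph{standard path} follows the geodesic from $o$ to $iL$, then a horizontal segment of Euclidean length at most $H^{13}$, then a vertical segment. The geodesic has length at most $2\ell$. By \eqref{cusp}, the horizontal segment costs at most $CH^{13}e^{-L}\leq1$. So the first two parts cost at most $Ce^{2\ell}$. All the extensions in the next statement are made along standard paths.

\begin{proposition}\label{domains}
\begin{enumerate}
\item If $I\notin\J$, then $\Psi_\J$ extends to the simply connected domain $\Delta\cup\Omega$, where
$$\Omega=\{|\zeta-iL|<1.85H,\ \Im\zeta>L/2\}.$$
\item If $I\in\J$, there is a continuous function $\psi$ with $L<\psi\leq1.1H$ such that $\Psi_\J$ extends to a neighborhood of the closure of
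$$U=\{|\Re\zeta|<H^{13},\ L<\Im\zeta<\psi(\Re\zeta)\}.$$
We have $\|Y\|\leq2e^{-\sqrt\tau}$ on $\overline U$, and $|y_2|=e^{-\sqrt\tau}$ on the graph of $\psi$.
\item In both cases, let $\Im\zeta=L$ and $|\Re\zeta|\leq2H$. Then $\Psi_\J(\zeta)$ is at Poincar\'e distance at most $2L+C\log L$, in its leaf, from a point outside $\U(\rho/3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Here $\mu_I=1$, so $|z|\leq e^{C\tau}$ on $\Omega$, and $\|y^0\|\leq e^{-0.99\tau H}$ there. The standard paths to points of $\Omega$ are admissible and cost at most $1.9H$. So Lemma \ref{gronwall} applies. The sets $\Delta$ and $\Omega$ are convex in the coordinate $\zeta$, and both contain $iL$. Their union is thus simply connected, and the two determinations of $\Psi_\J$ agree.

2. On the line $\Im\zeta=L$, \eqref{cusp} and Lemma \ref{arith} give $|z|\geq e^{\tau L/2}$. By \eqref{y0} and Lemma \ref{gronwall}, for $|\Re\zeta|\leq H^{13}$ we have on this line
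$$\delta\leq|y_2|\leq e^{-\tau},\qquad \|Y-y_2e_2\|\leq|y_2|.$$
Now move upwards, with parameter $s=\Im\zeta\leq 1.1H$. As long as $\|Y\|\leq2e^{-\sqrt\tau}$, equation \eqref{ode} reads
$$\frac{dY}{ds}=\tau\big(1+O(e^{-s})\big)y_2e_2+O(\|Y\|).$$
So the cone $\|Y-y_2e_2\|\leq|y_2|$ is preserved, and $\frac{d}{ds}\log|y_2|\geq0.95\tau$. Therefore $|y_2|$ reaches $e^{-\sqrt\tau}$ at a first height $\psi\leq L+H/0.95\leq1.1H$. The crossing is transverse, so $\psi$ is continuous.

3. Fix $b_0>0$ such that $|(1-u)/P_0(1,u)|^{1/k}\in[0.9,1.1]$ for $|u|\leq e^{-b_0}$. Going down the cusp, we join $\zeta$ to a point above $u=e^{-b_0-1}$ by a path of length at most $\log L+C$. On the $1$-neighborhood of this path, $\|Z\|\leq C$ and $\kappa\leq CL|d\zeta|_P$. By Lemma \ref{gronwall}, $\Psi_\J$ extends to the unit balls centered on the path. By the Schwarz lemma, the image of the path has length at most $C\log L$ in the leaf.

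Next we use the coordinate $\sigma=\log u$, starting from $\sigma=-b_0-1$. Define $W'$ by $\tau^{-1/k}e^{\theta W'/k}=\rho/2$. It is comparable to $W$. Consider the Euclidean disc with diameter $[-W',-b_0]$. We reach its points by following the real axis to its center, then a vertical segment, then a horizontal one. On the disc,
$$\tau^{-1/k}\|Z\|\leq0.55\rho,\qquad |\omega|\leq Ce^{\theta\Re\sigma}|d\sigma|,\qquad |d\zeta|_P\leq\frac{|d\sigma|}{|\Re\sigma|}.$$
So these paths add a bounded cost and a length at most $2L+C$, and $\Psi_\J$ extends to the disc. In the Poincar\'e metric of the disc, the points $-b_0-1$ and $-W'+1$ are at distance at most $2\log W'\leq 2L+C$. At the second point, $|x_1|\geq0.45e^{-1/4}|e^w|\rho>\rho/3$.
\end{proof}

\subsection{The escape time}

We now prove a lower bound which matches the third point above and also records the height in the cusp. By Brody hyperbolicity, there is $\eta\in(0,1)$ such that any universal covering $\phi$ of a leaf with $\phi(\xi)\in\overline{\U(\rho/4)}$ maps $B(\xi,2\eta)$ into $\U(\rho)$.

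\begin{proposition}\label{trap}
Let $\phi$ be a universal covering of a leaf, and let $\xi\in\D$ satisfy $\phi(\xi)=(e^w\tau^{-1/k}Z(\zeta),y)$ with $|w|\leq1$. Assume that either $\zeta=o$ and $s=1$, or $\zeta$ lies at height $s\in[L,2H]$ in a cusp above $u=1$ and $d(o,\zeta)\leq L$. Assume also that $\|y\circ\phi\|\leq\exp(-\tau^a)$ on $B(\xi,\eta)$, where $a\in\{0.9,1\}$. Then on the ball $B(\xi,2L+\log s-C)$ we have
$$\phi\in\U(\rho/4),\qquad P\circ\phi\neq0,\qquad \|y\circ\phi\|\leq\exp(-\tau^{a-0.1}).$$
\end{proposition}

\begin{proof}
Let $R_0\leq4L$ be the largest radius such that $\phi(B(\xi,R_0))\subset\U(\rho/4)$. Then $\phi$ maps $B'=B(\xi,R_0+2\eta)$ into $\U(\rho)$. For the Poincar\'e metric of $B'$, a point $\xi'$ with $d(\xi,\xi')\leq R_0$ is at distance at most $d(\xi,\xi')+C$ from $\xi$.

The function $\log\|y\circ\phi\|$ is subharmonic and negative on $B'$. Seen from a point of $\overline{B(\xi,R_0)}$, the harmonic measure of $\overline{B(\xi,\eta)}$ in $B'$ is at least $ce^{-R_0}\geq cW^{-4}$. Hence
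\begin{equation}\label{hidden}
\|y\circ\phi\|\leq\exp(-\tau^{a-0.1})\quad\text{on }\overline{B(\xi,R_0)}.
\end{equation}

Normalize the linear factors $\lambda$ of $P$ so that $|\lambda(x)|\leq\|x\|$. The hyperplanes $\{\lambda=0\}$ are invariant, so $-\log|\lambda\circ\phi|$ is harmonic and positive on $B'$. It is at most $CW$ at $\xi$ by \eqref{growth}, hence at most $CW^5$ on $B(\xi,R_0)$ by Harnack's inequality. Since $dt=(x_1dx_2-x_2dx_1)/P$, the form $\phi^*dt$ has norm at most $e^{CW^5}$ on this ball.

Lift $u\circ\phi$ to a map $\pi:B'\to\widetilde S$ with $\pi(\xi)=\zeta$, and write $x\circ\phi=e^w\tau^{-1/k}Z\circ\pi$. From $dw=g\,dt$ and \eqref{hidden}, we get $|w|\leq2$ on $B(\xi,R_0)$. The Schwarz lemma and \eqref{growth2} now give
\begin{equation}\label{deep}
\|x\circ\phi(\xi')\|\leq e^{-cW}\quad\text{if } d(\xi,\xi')\leq\min(R_0,R_1),
\end{equation}
where $R_1=L+\log s-C$.

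If $R_0=4L$, the proof is complete. Otherwise, by \eqref{hidden}, there are a point $\xi''$ at distance $R_0$ from $\xi$ and an index $j$ such that $|x_j\circ\phi(\xi'')|=\rho/4$. By \eqref{deep}, $R_0>R_1$. Let $\xi'$ be the point of the geodesic $[\xi,\xi'']$ at distance $R_1$ from $\xi$. We apply Harnack's inequality to $-\log|x_j\circ\phi|$ on $B(\xi',R_0-R_1+2\eta)\subset B'$, and obtain
$$\log(4/\rho)\geq cWe^{-(R_0-R_1)}.$$
Thus $R_0\geq R_1+L-C$.
\end{proof}

\section{Separation of the leaves}

We identify $\widetilde S$ with $\D$, sending $o$ to $0$, whenever we speak of derivatives at $o$. Let $\phi_\J$ be a universal covering of the leaf of $p_\J$ with $\phi_\J(0)=p_\J$. Write $\Psi_\J=\phi_\J\circ\widehat\Psi_\J$ on $\Delta$, with $\widehat\Psi_\J(o)=0$. We rotate $\phi_\J$ so that $\widehat\Psi_\J'(o)>0$.

On $B(0,2\eta)$, the function $u\circ\phi_\J$ lifts to a map $\pi_\J$ with values in $\widetilde S$ and $\pi_\J(0)=o$. It is a local inverse of $\widehat\Psi_\J$. By the Schwarz lemma it sends $B(0,\eta)$ into $\Delta$, so $\phi_\J=\Psi_\J\circ\pi_\J$ there. Proposition \ref{trap} thus applies at $0$ with $a=1$. It shows that $\pi_\J$ extends to $B(0,L)$ and that
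\begin{equation}\label{small}
\|y\circ\phi_\J\|\leq\exp(-\tau_\J^{0.9})\quad\text{on }B(0,L).
\end{equation}
The Schwarz lemma for $\widehat\Psi_\J$ and for $\pi_\J$ gives
\begin{equation}\label{deriv}
\pi_\J'(0)=1+O(e^{-9\ell}).
\end{equation}

Let $\epsilon_0>0$ be the distance between $\U(\rho/4)$ and $M\setminus\U(\rho/3)$.

\begin{proposition}\label{sep}
If $r$ is large and $\J\neq\J'$, then $\dist(\phi_\J(\xi),\phi_{\J'}(\xi))\geq\epsilon_0$ for some $\xi\in B(0,3L)$.
\end{proposition}

\begin{proof}
Suppose the contrary. We may assume that there is $I\in\J\setminus\J'$, and we work in the cusp of $I$. The domain $U$ is the one attached to $\J$. The lift $\widehat\Psi_{\J'}$ extends to $\Delta\cup\Omega$. We study the map
$$\Theta=\pi_\J\circ\widehat\Psi_{\J'}$$
on the closed half-disc $K=\{|\zeta-iL|\leq1.8H,\ \Im\zeta\geq L\}\subset\Omega$.

\medskip
{\bf Step 1: the domain of $\Theta$.}

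The point $i(L+H)$ is at Euclidean distance $0.85H$ from $\partial\Omega$, and at most $2.06H$ from any point of $K$. The distance to $\partial\Omega$ is concave, and it is at least $1$ on $K$. The Poincar\'e density of $\Omega$ is at most $2$ divided by this distance. So the segment from $i(L+H)$ to a point of $K$ has length in $\Omega$ at most
$$\int_0^1\frac{4.12H\,ds}{1-s+0.85Hs}\leq5\log H.$$
Moreover $iL\in K$ is at distance at most $2\ell+C$ from $o$ in $\Delta$. It follows that $\widehat\Psi_{\J'}$ maps $K\cup B(o,9\ell-1)$ into $B(0,11\log H)$. As $L=20\log H$, the map $\Theta$ is holomorphic near this set. On $K$ we have
\begin{equation}\label{range}
d(o,\Theta)\leq11\log H+C\leq L,\qquad |\Theta|\leq H^{12}.
\end{equation}

\medskip
{\bf Step 2: $\Theta$ is close to the identity near $o$.}

In the disc coordinate, put $f(\xi)=\Theta(s_0\xi)$ with $s_0=\tanh\frac{9\ell-1}2$. This is a self-map of $\D$ fixing $0$, and $1-Ce^{-9\ell}\leq f'(0)\leq1$ by \eqref{deriv}. The Schwarz--Pick lemma applied to $f(\xi)/\xi$ gives
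$$|f(\xi)-\xi|\leq\frac{Ce^{-9\ell}}{1-|\xi|}.$$
Hence $d(\Theta(\zeta),\zeta)\leq Ce^{-3\ell}$ on $B(o,3\ell)$. In particular $\Theta$ maps this ball into $\Delta$. So the identity
\begin{equation}\label{identity}
\phi_\J\circ\widehat\Psi_{\J'}=\Psi_\J\circ\Theta,
\end{equation}
which holds near $o$, holds on the whole ball.

The point $\zeta_0=ie^\ell$ of the cusp lies in $B(o,3\ell)$ and in the interior of $K$. As $r\to\infty$,
\begin{equation}\label{lower}
\Im\Theta(\zeta_0)=(1+o(1))\,e^\ell.
\end{equation}
The standard path to $\Theta(\zeta_0)$ stays in $\Delta$, where $\|Y\|\leq e^{-\tau_\J}$. So $\Theta(\zeta_0)\in U$.

Let $O$ be the connected component of $\zeta_0$ in $\Theta^{-1}(U)\cap\operatorname{int}K$. By analytic continuation, \eqref{identity} holds on $\overline O$. On this set we have $L\leq\Im\Theta\leq1.1H$.

\medskip
{\bf Step 3: the values of $\Im\Theta$ on the boundary of $O$.}

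First let $\zeta\in\partial O$ be interior to $K$. Then $\Theta(\zeta)\in\partial U$. By \eqref{range}, this point is not on a vertical side of $U$. By \eqref{identity} and \eqref{small}, it is not on the graph of $\psi$. So $\Im\Theta(\zeta)=L$.

Now let $\zeta\in\partial O$ lie on the diameter of $K$. Put $\xi=\widehat\Psi_{\J'}(\zeta)$ and $s=\Im\Theta(\zeta)$. By \eqref{identity}, \eqref{range} and \eqref{small}, Proposition \ref{trap} applies to $\phi_\J$ at $\xi$ with $a=0.9$. It gives
$$\phi_\J\big(B(\xi,2L+\log s-C)\big)\subset\U(\rho/4).$$
On the other hand, the third point of Proposition \ref{domains} gives $\xi'$ with $d(\xi,\xi')\leq2L+C\log L$ and $\phi_{\J'}(\xi')\notin\U(\rho/3)$. This point lies in $B(0,3L)$, so our assumption implies $\phi_\J(\xi')\notin\U(\rho/4)$. Therefore $s\leq L^C$.

\medskip
{\bf Step 4: conclusion.}

The harmonic function $\Im\Theta$ is at most $1.1H$ on $O$. It is at most $L^C$ at the points of $\partial O$ which are not on the circular arc of $K$. Seen from $\zeta_0$, the harmonic measure of this arc in $K$ is $\frac4\pi\arctan\frac{e^\ell-L}{1.8H}$. The maximum principle gives
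$$\Im\Theta(\zeta_0)\leq L^C+\frac4\pi\cdot\frac{1.1}{1.8}\,e^\ell\leq(0.78+o(1))\,e^\ell,$$
because $L=200\ell$. This contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Put $R=3L$ and $\epsilon=\epsilon_0/4$, and take a maximal set of points $p$ whose mutual distances $\dist_R$ are at least $\epsilon$. Each $\phi_\J$ is $\epsilon$-close on $B(0,R)$ to a rotation of one of the $\phi_p$. Two rotations of $\phi_p$ whose angles differ by less than $ce^{-R}$ are $\epsilon$-close on this ball. So Proposition \ref{sep} gives
$$2^{\binom mr}\leq Ce^RN(R,\epsilon).$$
Here $R\leq601\cdot8^r$ and $\binom mr\geq2^{r^2}/r^r$. This holds for all large even $r$, and $N(R,\epsilon)$ increases with $R$. The theorem follows.
\end{proof}

\section{Proof of Theorem \ref{th2}}

We use homogeneous coordinates $X=(X_0,X_1,X_2)$ and $Y=(Y_1,\dots,Y_{n-2})$ on $\Pp^n$. Put $X'=(X_1,X_2)$ and $e_0=[1:0:\dots:0]$. We choose successively the following generic homogeneous polynomials:
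\begin{itemize}
\item $G(X)$ of degree $k$, with partial derivatives $G_0,G_1,G_2$;
\item $\widehat b(X')$ of degree $2k$;
\item $Q_0(Y)$ and $\widehat Q=(Q_1,\dots,Q_{n-2})(X,Y)$ of degree $2k+1$, where $\widehat Q$ vanishes to order $2$ along $\{Y=0\}$.
\end{itemize}
Let $\widehat T$ be the matrix $T(X')$ with its entry $T_{22}$ multiplied by $G$. Let $\F$ be the foliation induced by the following homogeneous vector field $v$ of degree $2k+1$:
\begin{equation*}
\begin{split}
\dot X_0&=-G_1V_1(X')-G_2V_2(X')+Q_0,\\
\dot X'&=G_0V(X'),\\
\dot Y&=(\widehat b+G_0\widehat T)\,Y+\widehat Q.
\end{split}
\end{equation*}

\medskip
{\bf Step 1: the point $e_0$.}

Since $G(1,0,0)\neq0$, the functions $(x,y)=(X',Y)/G^{1/k}$ are local coordinates at $e_0$. They amount to working on the hypersurface $\{G=1\}$, where $G_0$ is a non-vanishing function of $x$. We have $v(G)=G_0Q_0$. So we subtract from $v$ the radial field multiplied by $G_0Q_0/k$, and divide by $G_0$. The result has the form \eqref{model}, with $b=\widehat b/G_0$ and $g=-Q_0(y)/k$.

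By genericity, the quadratic part of $Q(0,y)$ vanishes only at $y=0$. So if $K$ is a large constant, we have $\|\dot y\|\geq c\|y\|^2$ near $0$ when $\|y\|\geq K\|x\|$. When $\|y\|\leq K\|x\|$, we have $g=O(\|x\|^{2k+1})$, and hence $\|\dot x\|\geq c\|x\|^{k+2}$. In all cases, near $e_0$,
\begin{equation}\label{loj}
\|(\dot x,\dot y)\|\geq c\|(x,y)\|^{k+2}.
\end{equation}

\medskip
{\bf Step 2: the other singular points are non-degenerate.}

The plane $\{Y=0\}$ is invariant, and on it $\F$ is defined by the form $GP\,d\log(F/G)$. The curve $\{G=0\}$ is smooth and transverse to the lines of $\{P=0\}$. Apart from $e_0$, the singular points on $\{GP=0\}$ are therefore its nodes, and they are non-degenerate in the plane. The remaining ones are the critical points of the local branches of $G/F$. The $1$-jet of $G$ at a point can be prescribed freely, so by Sard's theorem they are non-degenerate for generic $G$. At each of these finitely many points we have $X'\neq0$ and $v(X,0)=\lambda\,(X,0)$ for some $\lambda$. The linear part in the normal directions is $\widehat b-\lambda+G_0\widehat T$, which is invertible for generic $\widehat b$.

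At a point where $Y\neq0$, the value of $(Q_0,\widehat Q)$ can be prescribed freely. Suppose first that $X'\neq0$, and use the chart $X_1=1$ (the chart $X_2=1$ is similar). The component of the field along $X_2$ is $G_0P$, which defines a reduced hypersurface. The other $n-1$ components are $(Q_0,\widehat Q)$ plus fixed terms. By Sard's theorem, for a generic choice they have no common zero on the singular locus of the hypersurface, and they vanish transversally on its regular part. So these singular points are non-degenerate.

Finally, consider the invariant subspace $\{X'=0\}\simeq\Pp^{n-2}$, where $v$ reduces to $(Q_0,\widehat Q)$. By Sard's theorem again, the singular points other than $e_0$ are non-degenerate in this subspace, and the $n-1$ polynomials $(Q_0,\widehat Q)$ have no common zero there except $e_0$. So at such a singular point, $v$ equals $\lambda$ times the radial field with $\lambda\neq0$. As $V$ vanishes to order at least $2$, the linear part in the normal directions is $-\lambda\,\mathrm{Id}$.

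Together with \eqref{loj}, this shows that $E$ is finite. In particular, $\F$ has degree $2k+1$.

\medskip
{\bf Step 3: Brody hyperbolicity.}

Let $f$ be a holomorphic map from a disc to a leaf, and $\widehat f$ a lift of $f$ to $\C^{n+1}\setminus\{0\}$. We have $\widehat f'=a\,v(\widehat f)+a'\widehat f$ with $a,a'$ holomorphic. We use Euclidean norms and write $\partial\bar\partial$ for $\partial^2/\partial\xi\partial\bar\xi$. Put
$$\mu=|a|^2\|\widehat f\|^{4k},\qquad \nu=\frac{\|\widehat f\wedge v(\widehat f)\|^2}{\|\widehat f\|^{4k+4}}.$$
These functions do not depend on the lift. For the Fubini--Study metric, $\|f'\|^2=\mu\nu$. Outside the zeros of $a$, we have $\partial\bar\partial\log\mu=2k\|f'\|^2$.

For $e\in E$, with a unit lift $\widehat e$, put $\chi_e=\|\widehat f\wedge\widehat e\|^2/\|\widehat f\|^2\in(0,1]$ and $t_e=\log\chi_e$. Then $\partial\bar\partial t_e\geq-\|f'\|^2$. Therefore, for $K\geq1$,
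$$\partial\bar\partial\log(K-t_e)^{-2}\geq-\frac2K\|f'\|^2+\frac{2\big(\partial\bar\partial t_e+\|f'\|^2+|\partial t_e|^2\big)}{(K-t_e)^2}.$$
The last term is non-negative. When $f$ is close to $e$, its numerator is at least $2\partial\bar\partial\chi_e/\chi_e\geq c\|f'\|^2/\chi_e$. Consider
$$\varphi=\mu\,\chi_{e_0}^{k+2}\prod_{e\in E\setminus\{e_0\}}(K-t_e)^{-2}.$$
Since $2k-(k+2)\geq1$, for $K$ large we have $\partial\bar\partial\log\varphi\geq\frac12\mu\nu$ wherever $\varphi>0$. When $f$ is close to a point $e\neq e_0$, we also have
$$\partial\bar\partial\log\varphi\geq\frac{c\,\mu\nu}{\chi_e(K-t_e)^2}.$$
Near such a point $\nu\geq c\chi_e$, by Step 2. Away from these points $\nu\geq c\chi_{e_0}^{k+2}$, by \eqref{loj}. So $\partial\bar\partial\log\varphi\geq c\varphi$ wherever $\varphi>0$, with $c$ independent of $f$.

By Ahlfors' lemma \cite{A}, $\varphi(0)\leq C/s^2$ when $f$ is defined on the Euclidean disc of radius $s$. Hence no leaf contains a non-constant entire curve, and all leaves are hyperbolic. Moreover $\|\phi_p'(0)\|$ is bounded for $p$ outside any given neighborhood of $e_0$, because $\nu(K-t_e)^2$ is bounded near each $e\neq e_0$. It follows that a path in a leaf needs a Poincar\'e length at least $c$ to cross $\U(2\rho)\setminus\U(\rho)$. So for $p\in\U(\rho)$, the map $\phi_p$ sends $B(0,c)$ into $\U(2\rho)$, and Cauchy's inequality bounds $\|\phi_p'(0)\|$.

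The foliation $\F$ is thus Brody hyperbolic. By Step 1, Theorem \ref{local} applies to it, and this proves Theorem \ref{th2}. \qed

\end{document}
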